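\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmn}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Xc}{\overline{\mathbf{X}}^{\mathrm{c}}}
\newcommand{\cf}{\textit{cf.\ }}

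\begin{document}

\title{A short proof of the geometric realization of the local Langlands
correspondence in conductor three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short local proof of a theorem of Imai and Tsushima: over a dyadic
field, the cohomology of Lubin--Tate curves realizes the local Langlands
correspondence in conductor three. A norm identity turns the relevant Gauss
sum into a Frobenius eigenvalue of an elliptic curve, uniformly for all
dyadic fields.
\end{abstract}

\section{Introduction}
Let $K$ be a non-archimedean local field, of characteristic $0$ or $2$, whose
residue field $k$ has $q=2^f$ elements. Let $W_K$ be its Weil group, $D$ the
quaternion division algebra over $K$, and $\ell$ an odd prime. The first
$\ell$-adic cohomology $H^1_{\mathrm{LT}}$ of the Lubin--Tate tower of height
two is a representation of $\GL_2(K)\times W_K\times D^\times$. Global
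arguments show that it realizes the local Langlands correspondence
$\mathrm{LL}_\ell$ and the local Jacquet--Langlands correspondence
$\mathrm{JL}$ (\cf \cite{Car}). Imai and Tsushima \cite{IT22} found a local
proof in conductor three, the first case in which primitive representations
of $W_K$ occur. Their result is the following.

\begin{thmn}
Let $\pi$ be an irreducible supercuspidal representation of $\GL_2(K)$ of
conductor three. Write $\pi=\mathrm{LL}_\ell(\tau)=\mathrm{JL}(\rho)$. Then
\[
 \Hom_{\GL_2(K)}(H^1_{\mathrm{LT}},\pi)\simeq\tau\boxtimes\rho
\]
as representations of $W_K\times D^\times$. Moreover, if
$\pi=\pi_{\zeta',\chi,c}$ in the notation of Section \ref{sec:real}, then
$\tau=\tau_{\zeta',\chi,c}$ and $\rho=\rho_{\zeta',\chi,c}$.
\end{thmn}

The representation $\tau_{\zeta',\chi,c}$ comes from a supersingular elliptic
curve in the reduction of a Lubin--Tate curve. Once this reduction is known,
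the difficulty is to find the sign of the epsilon factor of
$\tau_{\zeta',\chi,c}$. In \cite{IT22}, even and odd $f$ are treated
separately. For odd $f$, a value of the Artin map is computed by passing to
characteristic two through Deligne's theory of close fields and comparing two
cyclic algebras of dimension $64$, and the remaining calculation depends on
$f$ modulo $8$. A second determination of the Langlands parameter, valid for
$\GL_n$, is given in \cite{IT23}. It uses the Deligne--Laumon product formula,
reduces to $K=\mathbb{F}_2((\varpi))$, and avoids the Artin map by comparing
real parts. Related formulas in \cite{DD} and \cite{Ima} express root numbers
of elliptic curves over dyadic fields through root numbers of characters.

Our proof has no case distinction and no passage to a close field. We use the
model
\[
 \cC\colon Y^2+Y=X^3+X^2
\]
of the elliptic curve, on which an automorphism $i$ of order four is defined
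over $\mathbb{F}_2$. The Gauss sum to be computed belongs to a cyclic quartic
extension $M=E(x,y)$ of a field $E=K(t)$. To a point $Q=(\xi,\eta)$ of $\cC$
we attach the element $n_Q=y+\hat\xi x+\hat\eta$. Up to small errors, a
generator of $\Gal(M/E)$ sends $n_Q$ to $n_{iQ}$, and the norm of $n_Q$ is
$t^3+(\hat\xi^2+\hat\xi)^2t^2$. Thus the quotient map
$\cC\to\cC/\langle i\rangle$ appears inside the norm map. This gives the
reciprocity law for $M/E$ (Proposition \ref{prop:rec}), and shows that the
Gauss sum is the negative of a Frobenius eigenvalue of $\cC$.

We start from the same geometric results as \cite{IT22}, namely those of
\cite{Mie} and \cite{IT17}. As there, the existence of epsilon factors and of
$\mathrm{LL}_\ell$ is taken from \cite{BH06}. Several other ideas are
borrowed. Computing the Artin map by a norm from the fixed field of a Frobenius
lift is Neukirch's method \cite[Chapter IV]{Neu}. The recognition of a
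representation of conductor three by its tame twists is from
\cite[\S 2]{BH14}, and the descent along a tame extension follows the pattern
of \cite[48.3]{BH06}; both are used in \cite{IT23}. They replace the tame
lifting of cuspidal types in \cite{IT22}. Lemma \ref{lem:sum} is the simplest
instance of the expression of Frobenius eigenvalues through Witt vectors of
length two, which is developed in \cite{ITT}. Section \ref{sec:real} is a
shortened form of the corresponding argument in \cite{IT22}.

Sections \ref{sec:LT} and \ref{sec:red} state the geometric results that we
quote. In Section \ref{sec:ell}, we read off the Weil group action on the Tate
module of $\cC$. In Section \ref{sec:real}, we locate this representation in
$H^1_{\mathrm{LT}}$. In Section \ref{sec:LLC}, we prove the reciprocity law
and compute the epsilon factor. The theorem above is the combination of
Theorems \ref{thm:real} and \ref{thm:LLC}.

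\subsection*{Notation}
We fix a uniformizer $\varpi$ of $K$ and an algebraic closure $K^{\ac}$, with
residue field $k^{\ac}$ and valuation $v$ such that $v(\varpi)=1$. In
particular $v(2)\geq1$. We write $a\equiv b\pmod{e}$ for $v(a-b)\geq e$, and
$a\equiv b\pmod{0+}$ for $v(a-b)>0$. For a finite extension $N$ of $K$, the
symbols $\cO_N$, $\fp_N$, $U_N^n=1+\fp_N^n$, $N^{\ur}$, $W_N$ and $I_N$ have
their usual meanings, and $\fp=\fp_K$. The reduction of an integral element
$a$ is $\bar a$, and $\hat\xi\in K^{\ur}$ is the Teichm\"uller lift of
$\xi\in k^{\ac}$.

The Artin map $\Art_N$ sends uniformizers to geometric Frobenius elements. We
use it to identify characters of $W_N$ and of $N^\times$. Characters need not
be unitary. For $\sigma\in W_K$, the integer $r_\sigma$ is defined by
$\sigma(\xi)=\xi^{q^{-r_\sigma}}$ for $\xi\in k^{\ac}$, and
$|\sigma|=q^{-r_\sigma}$. Twists by a character $\mu$ of $K^\times$ are
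written $\mu\tau$, $\mu\pi$ and $\mu\rho$, where $\mu$ is composed with $\det$
or $\Nrd$ in the last two cases.

We fix an isomorphism $\Ql\simeq\mathbb{C}$. We put
$\psi_k(\xi)=(-1)^{\Tr_{k/\mathbb{F}_2}(\xi)}$ for $\xi\in k$, choose a
character $\psi_K$ of $K$ with $\psi_K(a)=\psi_k(\bar a)$ on $\cO_K$, and put
$\psi_N=\psi_K\circ\Tr_{N/K}$. For a representation of $W_N$ or $\GL_2(N)$, we
abbreviate $\varepsilon(\,\cdot\,,1/2,\psi_N)$ to $\varepsilon(\,\cdot\,)$. A
conductor always means an Artin conductor exponent.

\section{Lubin--Tate curve}\label{sec:LT}
Our conventions on the spaces and the group actions are those of \cite{IT17}
and \cite{IT22}. Let $K_2/K$ be the unramified quadratic extension, with
residue field $k_2$. We write $\cO_D=\cO_{K_2}\oplus\varphi\cO_{K_2}$, where
$\varphi^2=\varpi$ and conjugation by $\varphi$ generates $\Gal(K_2/K)$. We
put
\[
 G=W_K\times D^\times,\qquad
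 G^0=\{(\sigma,d)\in G\mid r_\sigma+v(\Nrd d)=0\}.
\]

Let $\mathrm{LT}(\fp^n)$ be the generic fiber of the space of deformations by
quasi-isogenies, with Drinfeld level $n$ structure, of the one-dimensional
formal $\cO_K$-module of height two over $k^{\ac}$. Let
$K_1(\fp^3)\subset\GL_2(\cO_K)$ consist of the matrices whose second row is
$(0,1)$ modulo $\fp^3$. Let $\mathbf{X}_1(\fp^3)$ be the quotient by
$K_1(\fp^3)$ of the part of $\mathrm{LT}(\fp^3)$ where the quasi-isogeny has
height zero. Cohomology of these spaces is taken over the completion of
$K^{\ac}$, with coefficients in $\Ql$. We put
\[
 H^1_{\mathrm{LT}}=\varinjlim_n H^1_{\mathrm{c}}(\mathrm{LT}(\fp^n)),\qquad
 H^1_{\mathrm{LT},\varpi}
 =\varinjlim_n H^1_{\mathrm{c}}(\mathrm{LT}(\fp^n)/\varpi^{\mathbb{Z}}),
\]
where $\varpi^{\mathbb{Z}}\subset D^\times$. For an irreducible smooth
representation $\pi$ of $\GL_2(K)$, we consider the $G$-representation
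$H[\pi]=\Hom_{\GL_2(K)}(H^1_{\mathrm{LT}},\pi)$.

The definition of the actions has the following formal consequences
(\cf \cite[3.2, 3.3]{Dat}, \cite[3.3]{Str}). The representation
$H^1_{\mathrm{LT}}$ is compactly induced from the kernel of
$(g,\sigma,d)\mapsto r_\sigma+v(\Nrd d)-v(\det g)$, so that
\begin{equation}\label{eq:twist}
 H[\mu\pi]\simeq H[\pi]\otimes\bigl(\mu\boxtimes(\mu\circ\Nrd)\bigr)
 \quad\text{for unramified $\mu$}.
\end{equation}
If $\pi(\varpi)=1$, then
$H[\pi]=\Hom_{\GL_2(K)}(H^1_{\mathrm{LT},\varpi},\pi)$. Finally, letting
$\varpi$ act trivially on $\mathbf{X}_1(\fp^3)$, we have an isomorphism of
finite-dimensional representations
\begin{equation}\label{eq:level}
 (H^1_{\mathrm{LT},\varpi})^{K_1(\fp^3)}\simeq
 \Ind_{G^0\varpi^{\mathbb{Z}}}^{G}H^1_{\mathrm{c}}(\mathbf{X}_1(\fp^3)).
\end{equation}

\begin{thm}[{\cite[Theorem 6.6]{Mie}, \cite[Proposition 2.1]{IT17}}]
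\label{thm:JL}
As a representation of $\GL_2(K)$, the space $H^1_{\mathrm{LT},\varpi}$ is a
direct sum of irreducible supercuspidal representations and of twists of the
Steinberg representation, the latter with multiplicity one. If $\pi$ is
supercuspidal and $\pi(\varpi)=1$, then
$H[\pi]|_{D^\times}\simeq\mathrm{JL}^{-1}(\pi)^{\oplus2}$.
\end{thm}

For the validity of Mieda's theorem in equal characteristic, see the proof of
\cite[Proposition 2.1]{IT17}.

\section{Reduction of $\mathbf{X}_1(\fp^3)$}\label{sec:red}
We fix $\zeta'\in k^\times$ and put $\varpi'=\hat\zeta'^4\varpi$. Let $\cE$ be
the elliptic curve $z^2+z=w^3$ over $k^{\ac}$. Its automorphism $[-1]$ is
$(z,w)\mapsto(z+1,w)$.

\subsubsection*{Definition of $u$, $\delta$, $\theta$, $A_\sigma$ and $\lambda$}
As in \cite[Section 6.2.2]{IT17}, we take $u,\delta,\theta\in K^{\ac}$ with
\[
 u^3=\varpi'^{-1},\qquad \delta^4-\delta=u,\qquad \theta^2-\theta=\delta^3.
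\]
Their valuations are $-1/3$, $-1/12$ and $-1/8$. For $\sigma\in W_K$, we put
$a_\sigma=u/\sigma(u)$. There are
$b_\sigma,c_\sigma\in\mu_3(K^{\ur})\cup\{0\}$ such that
\begin{equation}\label{eq:bc}
 b_\sigma\equiv a_\sigma\sigma(\delta)-\delta,\quad
 c_\sigma\equiv\sigma(\theta)-\theta+b_\sigma^2\delta+b_\sigma^3+fr_\sigma
 \pmod{0+}.
\end{equation}
(In \cite{IT17} and \cite{IT22}, the elements $a_\sigma,b_\sigma,c_\sigma$ are
called $\zeta_{3,\sigma},\nu_\sigma,\mu_\sigma$, and the term $fr_\sigma$ is
written $\sigma(\zeta_3)-\zeta_3$ with a primitive cube root of unity
$\zeta_3$.) For $(z,w)\in\cE(k^{\ac})$, we put
\begin{equation}\label{eq:A}
 A_\sigma(z,w)=
 \bigl(\sigma(z)+\bar a_\sigma\bar b_\sigma^2\sigma(w)+\bar c_\sigma,\
 \bar a_\sigma\sigma(w)+\bar b_\sigma\bigr).
\end{equation}
Let $\lambda(\sigma)\in k^\times$ be the square root of the reduction of
$\sigma(\varpi^{1/(q-1)})/\varpi^{1/(q-1)}$. The tame reciprocity law reads
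\begin{equation}\label{eq:tame}
 \Art_K^{-1}(\sigma)\in\widehat{\lambda(\sigma)}{}^2\varpi^{r_\sigma}U_K^1.
\end{equation}

\begin{thm}[{\cite[Propositions 5.4, 6.12 and Theorem 7.16]{IT17}}]
\label{thm:red}
A semi-stable reduction of $\mathbf{X}_1(\fp^3)$ has components
$\Xc_{\zeta,\zeta'}\simeq\cE$ for $\zeta\in k_2^\times$, which $G^0$ permutes
as follows.
\begin{enumerate}
\item An element $d_1+\varphi d_2\in\cO_D^\times$ maps $\Xc_{\zeta,\zeta'}$ to
$\Xc_{\bar d_1\zeta,\zeta'}$ by $[-1]^e$, where
$e=\Tr_{k_2/\mathbb{F}_2}(\zeta^{1-q}\zeta'^{-2}\bar d_1^{-q}\bar d_2)$.
\item An element $(\sigma,\varphi^{-r_\sigma})$ maps $\Xc_{\zeta,\zeta'}$ to
$\Xc_{\lambda(\sigma)\sigma(\zeta),\zeta'}$ by the $\sigma$-semilinear
automorphism $A_\sigma$.
\end{enumerate}
The $G^0$-representation $\bigoplus_\zeta H^1(\Xc_{\zeta,\zeta'},\Ql)$ is a
subquotient of $H^1_{\mathrm{c}}(\mathbf{X}_1(\fp^3))$.
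\end{thm}

\section{Tate module of elliptic curve}\label{sec:ell}

\subsubsection*{Definition of $\tau_{\zeta'}$, $\cC$, $\alpha$ and $\alpha'$}
Let $V=T_\ell(\cE)\otimes\Ql$. It is the dual of $H^1(\cE,\Ql)$, and is
canonically isomorphic to $H^1(\cE,\Ql)(1)$. The maps $A_\sigma$ define a
representation $\tau_{\zeta'}$ of $W_K$ on $V$. By the Weil pairing, its
determinant is $|\cdot|$. Hence
\[
 \tau_0=|\cdot|^{-1/2}\tau_{\zeta'}
\]
has trivial determinant.

Let $\cC$ be the elliptic curve $Y^2+Y=X^3+X^2$ over $\mathbb{F}_2$. It has
the automorphism
\[
 i(X,Y)=(X+1,Y+X),\qquad i^2=[-1].
\]
We choose $a_0,b_0\in k^{\ac}$ with $a_0^4+a_0=1$ and
$b_0^2+b_0=a_0^3+a_0^2$. Then
\[
 j\colon\cE\to\cC_{k^{\ac}};\ (z,w)\mapsto(w+a_0,\ z+a_0^2w+b_0)
\]
is an isomorphism, through which we view $V$ as $T_\ell(\cC)\otimes\Ql$.

The $q$-th power Frobenius endomorphism $\Phi$ of $\cC$ commutes with $i$, and
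$i$ has the two eigenvalues $\pm\sqrt{-1}$ on $V$. Let $\alpha$ and $\alpha'$
be the eigenvalues of $\Phi$ on the lines where $i=-\sqrt{-1}$ and
$i=\sqrt{-1}$ respectively. Since $|\cC(\mathbb{F}_2)|=5$, the Frobenius
eigenvalues over $\mathbb{F}_2$ are $-1\pm\sqrt{-1}$. Hence
\begin{equation}\label{eq:alpha}
 \alpha\alpha'=q,\qquad \alpha^4=(-1)^fq^2.
\end{equation}

\subsubsection*{Definition of $R$, $F$, $E$, $M$ and $\nu$}
We put
\[
 R=\{a\in K^{\ac}\mid v(a)>-1\}/\{a\in K^{\ac}\mid v(a)>0\}.
\]
This is a vector space over $\cO_{K^{\ur}}/(\varpi)=k^{\ac}$. It contains
$k^{\ac}$, and $W_K$ acts on it semilinearly. Thus affine transformations of
the plane over $k^{\ac}$, such as $j$ and the automorphisms of our elliptic
curves, act on $R^2$.

We use Hensel's lemma in the following form. If $v(X_0)>-1$ and
$X_0^2-X_0\equiv a\pmod e$ with $e>0$, then $X^2-X=a$ has a root
$X\equiv X_0\pmod e$ in $K(X_0,a)$. Indeed, the equation for $X-X_0$ has
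integral coefficients, and its linear coefficient $2X_0-1$ is a unit.

Put $x_0=\delta+\hat a_0$, $y_0=\theta+\hat a_0^2\delta+\hat b_0$ and
$t_0=x_0^2-x_0$. The equations for $a_0$ and $b_0$ give
\[
 t_0^2-t_0\equiv u-1,\qquad y_0^2-y_0\equiv x_0t_0\pmod{2/3}.
\]
Hensel's lemma yields successively $t\equiv t_0\pmod{2/3}$,
$x\equiv x_0\pmod{2/3}$ and $y\equiv y_0\pmod{1/2}$ such that
\begin{equation}\label{eq:tower}
 t^2-t=u-1,\qquad x^2-x=t,\qquad y^2-y=xt.
\end{equation}
The point $P=(x,y)\in R^2$ equals $j(\theta,\delta)$. We put
\[
 F=K(u),\qquad E=F(t),\qquad M=E(x,y).
\]
The valuations of $t,x,y$ are $-1/6$, $-1/12$, $-1/8$. So $F$, $E$ and $M$ are
totally ramified over $K$, of degrees $3$, $6$ and $24$.

The conjugate of $x$ over $E$ is $1-x$, and
$(y+x)^2-(y+x)\equiv(1-x)t\pmod{1/2}$. By Hensel's lemma, $M$ has an
$E$-automorphism $s$ with
\begin{equation}\label{eq:s}
 s(x)\equiv x+1,\qquad s(y)\equiv y+x\pmod{1/2}.
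\end{equation}
Then $s^m(P)=i^m(P)$ in $R^2$ for all $m$. Hence $M/E$ is cyclic of degree
four with generator $s$. Let $\nu$ be the character of $\Gal(M/E)$ with
$\nu(s)=\sqrt{-1}$.

\begin{prop}\label{prop:ind}
The representation $\tau_0|_{W_F}$ is irreducible and has no non-zero vector
fixed by wild inertia. It is isomorphic to $\Ind_{W_E}^{W_F}(\nu_0\nu)$, where
$\nu_0$ is the unramified character of $E^\times$ with
$\nu_0(t)=(-1)^fq^{-1/2}\alpha$.
\end{prop}
\begin{proof}
We let $A_\sigma$ act on $R^2$ by the formula \eqref{eq:A}. Then \eqref{eq:bc}
says that $[-1]^{fr_\sigma}A_\sigma$ fixes $(\theta,\delta)$. Conjugating by
$j$, we see that $\sigma$ acts on $\cC(k^{\ac})$ by
\[
 [-1]^{fr_\sigma}\circ g_\sigma^{-1}\circ\sigma,
 \quad\text{where $g_\sigma\in\Aut(\cC_{k^{\ac}})$ and
 $g_\sigma(P)=\sigma(P)$}.
\]
The last equality determines the affine map $g_\sigma$, because $1,x,y$ are
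linearly independent in $R$.

If $\sigma\in W_E$ and $\sigma|_M=s^m$, we get $g_\sigma=i^m$, and so
\[
 \tau_0(\sigma)=i^{-m}\bigl((-1)^fq^{-1/2}\Phi\bigr)^{-r_\sigma}.
\]
As $t^{-1}$ is a uniformizer of $E$, the group $W_E$ acts by $\nu_0\nu$ on the
line where $i=-\sqrt{-1}$. A lift of $s^2$ to the wild inertia group acts on
$V$ by $-1$.

If $\sigma\in I_F\setminus I_E$, then $\sigma(t)=1-t$. Since $t=x^2-x$, the
element $\sigma(x)$ is neither $x$ nor $x+1$ in $R$. Hence $g_\sigma$ is not a
power of $i$. It does not commute with $i$, because the centralizer of $i$ in
$\End(\cC_{k^{\ac}})\otimes\mathbb{Q}$ is $\mathbb{Q}(i)$, whose roots of
unity are the powers of $i$. So the finite group $\tau_0(I_F)$ is not abelian,
and it acts irreducibly on $V$. Frobenius reciprocity gives the last claim.
\end{proof}

\section{Realization of correspondence}\label{sec:real}

\subsubsection*{Definition of $\pi_{\zeta',\chi,c}$, $\rho_{\zeta',\chi,c}$ and
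$\tau_{\zeta',\chi,c}$}
We embed $L=K(\varphi)\subset D$ in $M_2(K)$ by
$\varphi\mapsto\left(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\right)$.
Let $\mathfrak{J}\subset M_2(\cO_K)$ be the order of matrices that are upper
triangular modulo $\fp$. We put $U_{\mathfrak{J}}^1=1+\varphi\mathfrak{J}$,
$U_D^1=1+\varphi\cO_D$ and $\beta=\hat\zeta'^{-2}\varphi^{-1}$. For a
character $\chi$ of $k^\times$ and $c\in\Ql^\times$, we define characters
$\Lambda$ of $L^\times U_{\mathfrak{J}}^1$ and $\Lambda_D$ of $L^\times U_D^1$
by
\begin{align*}
 \Lambda(\varphi^r\hat\xi g)&=(-c)^r\chi(\xi)\,\psi_K(\tr(\beta(g-1))),\\
 \Lambda_D(\varphi^r\hat\xi d)&=c^r\chi(\xi)\,\psi_K(\Trd(\beta(d-1)))
\end{align*}
for $r\in\mathbb{Z}$, $\xi\in k^\times$, $g\in U_{\mathfrak{J}}^1$ and
$d\in U_D^1$. Let $\mu_{\chi,c}$ be the tame character of $K^\times$ sending
$\hat\xi^2\varpi^r$ to $\chi(\xi)c^r$. Every tame character has this form, and
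$\mu_{\chi,c}(\sigma)=\chi(\lambda(\sigma))c^{r_\sigma}$ for $\sigma\in W_K$
by \eqref{eq:tame}. We put
\[
 \pi_{\zeta',\chi,c}
 =\text{c-}\!\Ind_{L^\times U_{\mathfrak{J}}^1}^{\GL_2(K)}\Lambda,\qquad
 \rho_{\zeta',\chi,c}=\Ind_{L^\times U_D^1}^{D^\times}\Lambda_D,\qquad
 \tau_{\zeta',\chi,c}=\mu_{\chi,c}\tau_{\zeta'}.
\]
These agree with the representations so named in \cite{IT22}. With
$\pi_{\zeta'}=\pi_{\zeta',1,1}$, we have
$\pi_{\zeta',\chi,c}=\mu_{\chi,c}\pi_{\zeta'}$.

We need three standard facts. The $\pi_{\zeta',\chi,c}$ are exactly the
irreducible supercuspidal representations of conductor three
(\cite[Proposition 1.3]{IT18}). The representation $\rho_{\zeta',\chi,c}$ is
irreducible, and $\mathrm{JL}(\rho_{\zeta',\chi,c})=\pi_{\zeta',\chi,c}$
(\cite[54.4, 56.5]{BH06}, \cf \cite{IT18}). Finally,
$\varepsilon(\pi_{\zeta',\chi,c})=\Lambda(\beta)^{-1}\psi_K(\tr\beta)$
(\cite[2.2 Lemma]{BH14}), that is,
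\begin{equation}\label{eq:epspi}
 \varepsilon(\mu\pi_{\zeta'})=-\mu(\hat\zeta'^4\varpi)
 \quad\text{for tame $\mu$}.
\end{equation}

\begin{thm}\label{thm:real}
We have
$H[\pi_{\zeta',\chi,c}]\simeq\tau_{\zeta',\chi,c}\boxtimes\rho_{\zeta',\chi,c}$.
\end{thm}
\begin{proof}
By \eqref{eq:twist}, we may assume $c=1$. We write $\pi,\tau,\rho$ for the
three representations. By Theorem \ref{thm:red}, the group
$G^0\varpi^{\mathbb{Z}}$ permutes the $\Xc_{\zeta,\zeta'}$ transitively, and
the stabilizer $\Gamma$ of $\Xc_{1,\zeta'}$ is generated by
\[
 \varpi,\qquad d\in U_D^1,\qquad
 \bigl(\sigma,\widehat{\lambda(\sigma)}{}^{-1}\varphi^{-r_\sigma}\bigr)
 \quad(\sigma\in W_K).
\]
These elements act on $V=H^1(\Xc_{1,\zeta'},\Ql)^*$ by $1$, $\Lambda_D(d)$ and
$\tau_{\zeta'}(\sigma)$ respectively. Here we use
$\Trd(\beta(d-1))=\hat\zeta'^{-2}\Tr_{K_2/K}(d_2)$ for $d=d_1+\varphi d_2$.
Since
$\Lambda_D(\widehat{\lambda(\sigma)}{}^{-1}\varphi^{-r_\sigma})
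=\mu_{\chi,1}(\sigma)^{-1}$, we obtain
$V\simeq(\tau\boxtimes\Lambda_D)|_\Gamma$. This is a quotient of
$(\tau\boxtimes\rho)|_\Gamma$. Therefore the irreducible representation
$\tau\boxtimes\rho$ embeds in $\Ind_\Gamma^GV$.

By Theorem \ref{thm:red} and \eqref{eq:level}, $\Ind_\Gamma^GV$ is a
subquotient of the dual of $(H^1_{\mathrm{LT},\varpi})^{K_1(\fp^3)}$. By
Theorem \ref{thm:JL}, this dual is a finite direct sum of spaces $H[\pi']$
with $\pi'(\varpi)=1$. So $\tau\boxtimes\rho$ is a subquotient of one such
$H[\pi']$. As $\dim H[\pi']>1$, the representation $\pi'$ is supercuspidal,
and $H[\pi']|_{D^\times}\simeq\mathrm{JL}^{-1}(\pi')^{\oplus2}$. It follows
that $\pi'=\mathrm{JL}(\rho)=\pi$ and that $H[\pi]$ has the same dimension as
$\tau\boxtimes\rho$.
\end{proof}

\section{Local Langlands correspondence}\label{sec:LLC}

\subsection{Reciprocity law for $M/E$}
Let $\varkappa$ be the quadratic character of $F^\times$ attached to $E/F$.

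\begin{lem}\label{lem:cond}
The conductors of $\varkappa$ and $\nu$ are $2$ and $3$ respectively.
\end{lem}
\begin{proof}
Each equation in \eqref{eq:tower} has the form $X^2-X=a$ over a field $N$,
where $a$ has normalized valuation $-n$ with $n=1,1,3$ respectively. If
$\varpi_N$ is a uniformizer of $N$, then $\varpi_N^{(n+1)/2}X$ is a
uniformizer of $N(X)$, with discriminant $(1+4a)\varpi_N^{n+1}$. So the
discriminant exponents of the three steps are $2,2,4$. Thus $\varkappa$ and
$\nu^2$ have conductor $2$, and $M/E$ has discriminant exponent
$2\cdot2+4=8$. This is the sum of the conductors of $\nu$, $\nu^2$ and
$\nu^{-1}$.
\end{proof}

\subsubsection*{Definition of $m(T)$}
For $T\in k$, the four points $Q=(\xi,\eta)\in\cC(k^{\ac})$ with
$\xi^2+\xi=T$ form an orbit of $\langle i\rangle$, which is stable under
$\Phi$. We define $m(T)\in\mathbb{Z}/4\mathbb{Z}$ by
$\Phi(Q)=i^{m(T)}(Q)$ for these points. We have $m(0)=0$. Since
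$\xi^q+\xi=\Tr_{k/\mathbb{F}_2}(T)$, we also have
\begin{equation}\label{eq:parity}
 (-1)^{m(T)}=\psi_k(T).
\end{equation}

\begin{lem}\label{lem:sum}
We have $\sum_{T\in k}\sqrt{-1}^{\,m(T)}=-\alpha'$.
\end{lem}
\begin{proof}
The isogeny $\Phi-i^m$ is separable. So the number of affine points $Q$ with
$\Phi(Q)=i^m(Q)$ is
\[
 \det(\Phi-i^m\mid V)-1=q-\alpha\sqrt{-1}^{\,m}-\alpha'\sqrt{-1}^{\,-m}.
\]
This is four times the number of $T\in k$ with $m(T)=m$. Multiply by
$\sqrt{-1}^{\,m}$ and sum over $m\in\mathbb{Z}/4\mathbb{Z}$.
\end{proof}

\begin{prop}\label{prop:rec}
For $T\in k$, we have $\nu(t^3+\hat T^2t^2)=\sqrt{-1}^{\,m(T)}$.
\end{prop}
\begin{proof}
For $Q=(\xi,\eta)\in\cC(k^{\ac})$ with $\xi^2+\xi=T$, we put
\[
 n_Q=y+\hat\xi x+\hat\eta\in M^{\ur}.
\]
Its normalized valuation is $-3$. By \eqref{eq:tower}, its norm to
$E^{\ur}(x)$ is
\[
 (\hat\xi x+\hat\eta)^2+(\hat\xi x+\hat\eta)-xt=B_1x+B_0,
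\]
where $B_1=-t+\hat\xi^2+\hat\xi+2\hat\xi\hat\eta$ and
$B_0=\hat\xi^2t+\hat\eta^2+\hat\eta$. So its norm to $E^{\ur}$ is
$B_0^2+B_0B_1-B_1^2t$, a cubic polynomial in $t$ over $\cO_{K^{\ur}}$. Since
$\eta^2+\eta=\xi T$, reducing the coefficients modulo $\varpi$ gives the
polynomial
\[
 (\xi^2t+\xi T)^2+(\xi^2t+\xi T)(t+T)+(t+T)^2t=t^3+T^2t^2+T^3.
\]
As $v(t^3)=-1/2$, we conclude that
\begin{equation}\label{eq:norm}
 \Nr_{M^{\ur}/E^{\ur}}(n_Q)\big/(t^3+\hat T^2t^2)\equiv1\pmod{1/2}.
\end{equation}

We extend $s$ to $M^{\ur}$ by letting it fix $K^{\ur}$. Then \eqref{eq:s}
gives
\[
 s(n_Q)\equiv y+(\hat\xi+1)x+(\hat\eta+\hat\xi)\equiv n_{iQ}\pmod{1/2}.
\]
Put $m=m(T)$, and take $\sigma\in W_E$ with $r_\sigma=-1$ and
$\sigma|_M=s^{-m}$. Then
\begin{equation}\label{eq:fixed}
 \sigma(n_Q)\equiv n_{i^{-m}\Phi Q}=n_Q\pmod{1/2}.
\end{equation}
The fixed field $M'$ of $\sigma$ in $M^{\ur}$ is totally ramified of degree
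four over $E$. We have $M'^{\,\ur}=M^{\ur}$, and $\sigma$ is the arithmetic
Frobenius of $M^{\ur}/M'$. Expand $n_Q$ in powers of a uniformizer of $M'$
with Teichm\"uller coefficients. By \eqref{eq:fixed}, the terms of valuation
less than $1/2$ are fixed by $\sigma$. Their sum is an element $n'\in M'$ with
$n'/n_Q\equiv1\pmod{1/2}$. This congruence passes to norms, so
\eqref{eq:norm} gives
\[
 \Nr_{M'/E}(n')\in(t^3+\hat T^2t^2)U_E^3.
\]
Now $\Art_E(\Nr_{M'/E}(n'))$ is the image of $\Art_{M'}(n')$, which acts on
$M^{\ur}$ as $\sigma^3$ because $n'$ has normalized valuation $-3$. By Lemma
\ref{lem:cond}, we get $\nu(t^3+\hat T^2t^2)=\nu(s)^{-3m}=\sqrt{-1}^{\,m}$.
\end{proof}

\subsection{Epsilon factors}
Let $N$ be $F$ or $E$, and let $\omega$ be a character of $N^\times$ of
conductor $n+1$ with $n\in\{1,2\}$. If $\gamma\in N^\times$ satisfies
$\omega(1+z)=\psi_N(\gamma z)$ for $z\in\fp_N^n$, then
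\begin{equation}\label{eq:Gauss}
 \varepsilon(\omega)=
 \begin{cases}
 \omega(\gamma)^{-1}\psi_N(\gamma) & \text{if $n=1$},\\
 q^{-1/2}\sum_{z\in U_N^1/U_N^2}\omega(\gamma z)^{-1}\psi_N(\gamma z)
 & \text{if $n=2$}.
 \end{cases}
\end{equation}
This is \cite[23.5, 23.6]{BH06} for an additive character of level one. It
holds in general, since both sides are multiplied by $\omega(a)$ when the
additive character is rescaled by $a$.

\begin{lem}\label{lem:eps}
We have $\varepsilon(\varkappa)=(-1)^f$. For a tame character $\mu$ of
$E^\times$, we have $\varepsilon(\mu\nu_0\nu)=-\mu(t)^{-3}$.
\end{lem}
\begin{proof}
For $\xi\in k$, the character $\varkappa$ is trivial on
\[
 \Nr_{E/F}(t+\hat\xi)=-u\bigl(1-(1+\hat\xi+\hat\xi^2)u^{-1}\bigr).
\]
By Lemma \ref{lem:cond}, $\xi\mapsto\varkappa(1+\hat\xi u^{-1})$ is a
non-trivial character of $k$. Dividing the above norm by its value at $\xi=0$,
we see that this character kills every $\xi+\xi^2$. So it is $\psi_k$, and we
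can take $\gamma=u$ in \eqref{eq:Gauss}. Since $-1\in U_F^2$, the case $\xi=0$
gives $\varkappa(u)=\psi_k(1)=(-1)^f$. As $\Tr_{F/K}(u)=0$, the first claim
follows.

The traces of $t,t^2,t^3$ to $F$ are $1$, $2u-1$, $3u-2$, so their traces to
$K$ are $3$, $-3$, $-6$. Also $\Tr_{E/K}(\cO_E)\subset\fp$. Hence
\[
 \psi_E(\cO_E)=1,\qquad
 \psi_E(\hat\xi t)=\psi_E(\hat\xi t^2)=\psi_k(\xi),\qquad \psi_E(t^3)=1.
\]
By Proposition \ref{prop:rec}, we have $\nu(t^3)=1$ and
$\nu(1+\hat T^2t^{-1})=\sqrt{-1}^{\,m(T)}$. Squaring the latter and using
Lemma \ref{lem:cond} and \eqref{eq:parity}, we get
\[
 \nu(1+\hat T^4t^{-2})=\psi_k(T)=\psi_E(\hat T^4t).
\]
So we can take $\gamma=t^3$ for $\mu\nu_0\nu$. The elements
$1+\hat T^2t^{-1}$ represent $U_E^1/U_E^2$. By \eqref{eq:Gauss},
\eqref{eq:parity} and Lemma \ref{lem:sum},
\[
 \varepsilon(\mu\nu_0\nu)
 =(\mu\nu_0)(t)^{-3}q^{-1/2}\sum_{T\in k}\sqrt{-1}^{\,-m(T)}\psi_k(T)
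 =-(\mu\nu_0)(t)^{-3}q^{-1/2}\alpha'.
\]
Finally, $\nu_0(t)^{-3}q^{-1/2}\alpha'=(-1)^fq^2\alpha^{-4}=1$ by
\eqref{eq:alpha}.
\end{proof}

To descend from $E$ to $K$, we use two general properties of epsilon factors.
First, for a finite separable extension $N'/N$ and a representation $\Sigma$
of $W_{N'}$, we have
\[
 \varepsilon(\Ind_{W_{N'}}^{W_N}\Sigma)
 =\lambda_{N'/N}^{\dim\Sigma}\,\varepsilon(\Sigma),\qquad
 \varepsilon(\Sigma)\varepsilon(\Sigma^*)=\det\Sigma(-1),
\]
where $\lambda_{N'/N}=\varepsilon(\Ind_{W_{N'}}^{W_N}1)$ and
$\varepsilon(1)=1$ (\cite[29.4, 30.4]{BH06}). Second, for a representation
$\tau$ of $W_K$ without non-zero vectors fixed by wild inertia, there is
$\gamma_\tau\in K^\times$ such that
\begin{equation}\label{eq:DH}
 \varepsilon(\tau\otimes\Sigma)
 =\det\Sigma(\gamma_\tau)\,\varepsilon(\tau)^{\dim\Sigma}
\end{equation}
for every tamely ramified representation $\Sigma$ of $W_K$. This is the tame
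case of \cite[Th\'eor\`eme 4.6]{DH}. Since $\psi_K$ has level one, unramified
twists show that the conductor of $\tau$ is $v(\gamma_\tau)+\dim\tau$.

\begin{prop}\label{prop:eps}
The representation $\tau_0$ has conductor three, and
$\varepsilon(\mu\tau_0)=-\mu(\varpi')$ for every tame character $\mu$ of
$K^\times$.
\end{prop}
\begin{proof}
The character $\Delta=\det\Ind_{W_F}^{W_K}1$ is the sign of the action of
$W_K$ on the cube roots of $\varpi'$. Thus $\Delta(a)=(-1)^{fv(a)}$, and
$\lambda_{F/K}^2=\Delta(-1)=1$. We also have
$\lambda_{E/F}=\varepsilon(\varkappa)=(-1)^f$. Since $\det\tau_0=1$, the
representation $\tau_0$ is self-dual and $\varepsilon(\tau_0)^2=1$.

Let $\omega$ be a tame character of $F^\times$, and put
$\Sigma=\Ind_{W_F}^{W_K}\omega$. By Proposition \ref{prop:ind},
$\tau_0\otimes\Sigma$ is induced from the character
$(\omega\circ\Nr_{E/F})\nu_0\nu$ of $W_E$. As $\Nr_{E/F}(t)=1-u\in uU_F^1$,
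Lemma \ref{lem:eps} gives
\[
 \varepsilon(\tau_0\otimes\Sigma)
 =-\lambda_{F/K}^2\lambda_{E/F}\,\omega(u)^{-3}=-(-1)^f\omega(\varpi').
\]
On the other hand, $\det\Sigma=\Delta\cdot\omega|_{K^\times}$. With
$\gamma=\gamma_{\tau_0}$, the formula \eqref{eq:DH} gives
\[
 \varepsilon(\tau_0\otimes\Sigma)
 =(-1)^{fv(\gamma)}\omega(\gamma)\,\varepsilon(\tau_0).
\]
Hence $\omega(\gamma/\varpi')$ does not depend on $\omega$, so that
$\gamma/\varpi'\in U_F^1\cap K^\times=U_K^1$. In particular $v(\gamma)=1$, and
the two formulas give $\varepsilon(\tau_0)=-1$. Both claims now follow from
\eqref{eq:DH}.
\end{proof}

We normalize $\mathrm{LL}_\ell$ as in \cite[35.1]{BH06}. It commutes with
twists. For an irreducible two-dimensional $\tau$, the representation
$\pi=\mathrm{LL}_\ell(\tau)$ is supercuspidal, has the same conductor as
$\tau$, has central character $|\cdot|^{-1}\det\tau$, and satisfies
$\varepsilon(\mu\pi)=\varepsilon(\mu|\cdot|^{-1/2}\tau)$ for every character
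$\mu$.

\begin{thm}\label{thm:LLC}
We have $\mathrm{LL}_\ell(\tau_{\zeta',\chi,c})=\pi_{\zeta',\chi,c}$.
\end{thm}
\begin{proof}
After a twist by $\mu_{\chi,c}^{-1}$, we have to show that
$\pi=\mathrm{LL}_\ell(\tau_{\zeta'})$ is $\pi_{\zeta'}$. By Propositions
\ref{prop:ind} and \ref{prop:eps}, $\pi$ is supercuspidal of conductor three.
So $\pi=\mu_0\pi_\xi$ for some $\xi\in k^\times$ and some tame character
$\mu_0$. Its central character $\mu_0^2$ is trivial. As $|k^\times|$ is odd,
$\mu_0$ is unramified. By \eqref{eq:epspi} and Proposition \ref{prop:eps},
\[
 (\mu\mu_0)(\hat\xi^4\varpi)=\mu(\hat\zeta'^4\varpi)
\]
for every tame $\mu$. The case $\mu=1$ gives $\mu_0=1$. Then $\xi^4=\zeta'^4$,
and so $\xi=\zeta'$.
\end{proof}

\end{document}
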